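\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}

\title{Optimal Causal Estimands for Multiple Continuous Treatments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With one continuous treatment, the most precisely estimable average of marginal effects is a weighted regression coefficient. With several treatments, regression can give the wrong sign even under independent randomization. We solve the optimal weighting problem for any number of treatments and any treatment distribution. The optimal outcome weight is the residual from regressing the dose on divergence-free vector fields. Its causal weight is always non-negative and solves a weighted torsion equation, and its variance is a lower bound for all estimators that are locally centered at an average of causal gradients. A convex program attains this bound with no density estimate and no rate conditions on the design or the outcome variance. For two or more treatments, we also find the exact smoothness threshold for root-$n$ estimation with outcome-free weights.
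\end{abstract}

\section{Introduction}\label{sec:intro}

Many treatments have several continuous components, such as a mixture of pollutants, a combination of drugs, or a vector of prices. The questions of interest then involve comparisons: which component matters more, and what happens when one is traded for another. A summary that supports such comparisons is the weighted average gradient $\tau=\E\int W(d,X)\nabla\mu(d,X)\,\dd d$, where $\mu$ is the response surface and one scalar weight $W\ge0$ is shared by all components. This is the vector studied in the average derivative literature (Stoker, 1986; Powell, Stock and Stoker, 1989; Newey and Stoker, 1993). Classical estimators of it rely on the derivative of the treatment density.

A second literature asks which weight makes a causal average easiest to estimate. Crump, Hotz, Imbens and Mitnik (2006) answer this for a binary treatment, and Li and Li (2019) and Goldsmith-Pinkham, Hull and Koles\'ar (2024) for several discrete arms. Hines, Diaz-Ordaz and Vansteelandt (2023) introduce the gradient vector and then solve the problem for one of its components. Their solution is a precision-weighted regression coefficient. Yu (2026) shows that it stays causal at sharp boundaries and across gaps in the support, and develops debiased machine learning (DML) for it. These results build on the fact that a scalar regression slope is a convex average of derivatives (Yitzhaki, 1996; Koles\'ar and Plagborg-M\o ller, 2025).

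That fact fails for two treatments. Let $D$ be uniform on $[-1,1]^2$, with homoskedastic noise and
\[
\mu(d)=(d_1+2d_2)^3-d_1/2 .
\]
The derivative of $\mu$ in the direction $(2,-1)$ equals $-1$ everywhere. The regression slopes are $(41/10,\,34/5)$, so regression reports $+7/5$ for this direction. Applying the scalar optimum to each dose, with the other dose as a covariate, gives the same answer, because each component is averaged over a different population. This is a continuous form of the contamination bias of Goldsmith-Pinkham et al.\ (2024). Juodis and Weidner (2026) meet the same obstacle in panel regressions with several regressors.

Our first contribution is to find the optimal estimand for a dose $D\in\R^k$, with covariates, heteroskedasticity and an arbitrary treatment distribution. An outcome weight is free of contamination exactly when it is orthogonal to all divergence-free vector fields (Theorem \ref{thm:class}). The propensity score must therefore be replaced by the least squares projection of the dose on those fields. The residual is the optimal outcome weight, and its causal weight is always non-negative (Theorem \ref{thm:opt}). When the residual vanishes, no contamination-free outcome weight exists. The resulting variance bound applies also to nonlinear estimators and to data-dependent targets (Theorem \ref{thm:lower}). It matches the variance of ordinary regression only for elliptical designs. For isotropic log-concave designs, the worst ratio of the two is of exact order $k$ (Proposition \ref{prp:price}).

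Our second contribution is the estimation theory. A convex program that chooses the estimator and the target together attains the bound for every bounded design under which the bound is finite, including singular designs (Theorem \ref{thm:attain}). With $p$ covariates and $k\ge2$, H\"older smoothness of the response above $(k+p)/2$ is enough. Below that level no outcome-free choice of target can be estimated at the root-$n$ rate (Theorem \ref{thm:thresh}). We also give the efficient influence function of the population estimand, and a DML estimator built from least squares regressions (Theorem \ref{thm:dml}).

Several ingredients have earlier sources. The role of elliptical designs is known from index models (Brillinger, 1983; Li and Duan, 1989; Eaton, 1986), and Ruud (1986) reweights by a density ratio to create such a design. Newey and Stoker (1993) characterize the optimal weight for a different criterion, efficiency for index coefficients, when the design is elliptical. The duality between torsion and fields of prescribed divergence is classical for planar domains (Diaz and Weinstein, 1948; P\'olya and Szeg\H{o}, 1951). Our convex program follows the minimax linear approach of Armstrong and Koles\'ar (2021) and Hirshberg and Wager (2021), and Kallus and Santacatterina (2022) also optimize the target for a binary treatment. Huang, Dong, Lin and Antonelli (2026) study efficient incremental interventions on vector exposures, which are a different family of estimands.

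Section \ref{sec:bw} defines balancing weights for vector treatments. Section \ref{sec:opt} derives the optimal estimand and its variance bound. Section \ref{sec:est} treats estimation, and Section \ref{sec:con} concludes. The proofs are in the Appendix.

\section{Balancing Weights for Vector Treatments}\label{sec:bw}

\subsection{Identification and the Statistical Target}

The data are $n$ independent copies of $(Y,D,X)$, with outcome $Y\in\R$, dose $D\in\R^k$ and covariates $X\in\R^p$. We allow $p=0$. Write $Z=(D,X)$, let $P$ be its law, and let $P_x$ be the law of $D$ given $X=x$. The response surface is $\mu(d,x)=\E[Y(d)\mid X=x]$, where $Y(d)$ is the potential outcome. Put $\sigma^2(Z)=\Var(Y\mid Z)$ and $\omega=\sigma^{-2}$.

The operators $\nabla$ and $\dv$ act on $d$ only, and $\iota_j$ is the $j$th unit vector. We abbreviate $\E[\int g(d,X)\,\dd d]$ to $\E\int g$. The following conditions are maintained throughout.

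\begin{assumption}\label{ass:main}
(a) $\E[Y\mid Z]=\mu(Z)$, and $\mu$ is measurable and locally Lipschitz in $d$. (b) $\E|D|^2+\E Y^2<\infty$. (c) $0<c_1\le\sigma^2(Z)\le c_2<\infty$.
\end{assumption}

Part (a) is the mean form of unconfoundedness, so it permits selection on the outcome variance. We assume neither overlap nor the existence of a treatment density. As in the scalar theory, we specify an estimand through its outcome weight: for a square-integrable $\alpha:\R^{k+p}\to\R^k$, let $\tau_\alpha=\E[\alpha(Z)Y]$.

\subsection{Balance and Contamination}

If moving the dose in a direction $c$ has no effect anywhere, the reported effect $c'\tau_\alpha$ should be zero. Any estimand that preserves the sign of every directional effect has this property. It leads to the following definition.

\begin{definition}\label{def:bw}
A function $\alpha\in L_2(P;\R^k)$ is \emph{balanced} if, for every unit vector $c$,
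\[
\E\big[c'\alpha(Z)\mid (I-cc')D,\,X\big]=0 .
\]
It is a \emph{balancing weight} if also $\E[\alpha(Z)'D]=k$.
\end{definition}

For $k=1$ this is the class of Hines et al.\ (2023). For $k\ge2$ it imposes a continuum of conditional moment restrictions whose conditioning sets are not nested.

Let $\cS_0$ be the linear span of the fields
\begin{equation}\label{eq:fields}
c\cos(b'd)h(x),\qquad c\sin(b'd)h(x),\qquad b,c\in\R^k,\quad b'c=0,
\end{equation}
with $h$ bounded and continuous. Each of them has zero divergence. Let $\cS$ be the closure of $\cS_0$ in $L_2(P;\R^k)$.

\begin{theorem}[Contamination-Free Weights]\label{thm:class}
For $\alpha\in L_2(P;\R^k)$ the following are equivalent:
\begin{itemize}
\item[(i)] $\alpha$ is balanced;
\item[(ii)] $\E[\alpha'v]=0$ for all $v\in\cS$;
\item[(iii)] there is a measurable $W_\alpha$ with $\E\int|W_\alpha|<\infty$ such that, for almost every $x$, $-\nabla W_\alpha(\cdot,x)=\alpha(\cdot,x)P_x$ in the sense of distributions.
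\end{itemize}
In that case $W_\alpha$ is unique, and for Borel sets $B\subset\R^k$,
\begin{equation}\label{eq:ray}
\int_BW_\alpha(d,x)\,\dd d=\E\Big[\alpha(Z)'D\int_0^1\mathbb I(tD\in B)\,t^{k-1}\dd t\ \Big|\ X=x\Big].
\end{equation}
If $m\in L_2(P)$ is locally Lipschitz in $d$ and $\E\int|W_\alpha||\nabla m|<\infty$, then
\begin{equation}\label{eq:ibp}
\E[\alpha(Z)m(Z)]=\E\int W_\alpha\nabla m .
\end{equation}
\end{theorem}

By \eqref{eq:ray}, a balancing weight has $\E\int W_\alpha=1$. By \eqref{eq:ibp} with $m=\mu$, its estimand is an average of the causal gradient, whenever that average converges absolutely. A common weight is thus a consequence of ruling out contamination. Formula \eqref{eq:ray} involves no density, and for $k=1$ it is the cumulative weight of Yu (2026).

Summing \eqref{eq:ibp} over the components of a field $u\in L_2(P;\R^k)$ that is uniformly Lipschitz in $d$ gives
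\begin{equation}\label{eq:div}
\E[\alpha'u]=\E\int W_\alpha\dv u .
\end{equation}
Hence $\cS$ contains every such field with zero divergence, and we call it the space of divergence-free fields.

\section{Optimal Estimands and Causal Identification}\label{sec:opt}

\subsection{Optimal Balancing Weights}

We use the criterion of Crump et al.\ (2006), Hines et al.\ (2023) and Yu (2026), which is the variance due to outcome noise. Summed over components, it is
\[
V(\alpha)=\E\big[\sigma^2(Z)|\alpha(Z)|^2\big].
\]
Any other positive definite quadratic loss reduces to this one after a linear change of dose units.

Give vector fields the inner product $\langle u,v\rangle=\E[\omega\,u'v]$, with norm $\|\cdot\|$. Define
\begin{equation}\label{eq:prop}
e_\omega=\arg\min_{v\in\cS}\|D-v\|^2,\qquad R=D-e_\omega(Z),\qquad K=\|R\|^2 .
\end{equation}
We call $e_\omega$ the \emph{divergence-free propensity}. When $k=1$, divergence-free fields do not depend on $d$, and $e_\omega$ is the precision-weighted mean of $D$ given $X$.

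\begin{theorem}[Optimal Estimand]\label{thm:opt}
A balancing weight exists if and only if $K>0$. In that case the unique minimizer of $V$, its estimand and its variance are
\[
\alpha^*=\frac{k\,\omega R}{K},\qquad \tau^*=\frac{k\,\E[\omega RY]}{\E[\omega|R|^2]},\qquad V^*=\frac{k^2}{K}.
\]
The causal weight $W^*=W_{\alpha^*}$ is non-negative.
\end{theorem}

Non-negativity is not imposed in the optimization, and it holds for every design and every variance function. So whenever a contamination-free outcome weight exists, even one with negative causal weights, there is a convex one that is at least as precise. In an index model $\mu(d,x)=g(b'd,x)$, the vector $\tau^*$ is proportional to $b$, with no symmetry condition on the design.

\subsection{Torsion and Treatment Deserts}

By Theorem \ref{thm:class}(iii), $W_\alpha(\cdot,x)$ is constant on each connected component of the complement of the support of $P_x$. It is integrable, so it vanishes on components of infinite volume. In particular it vanishes outside the closed convex hull of the support. The next examples take $k\ge2$ and no covariates.

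\emph{Designs with a density.} Let $D$ have a density $f$ that is bounded away from zero and infinity on a bounded Lipschitz domain $\Omega$, and zero outside. Suppose the exterior of $\Omega$ is connected. The balancing weights are then the fields $-\nabla W/f$ with $W\in H^1_0(\Omega)$ and $\int W=1$. Minimizing $\int\sigma^2|\nabla W|^2/f$ gives $W^*=U/\int U$ and $V^*=1/\int U$, where
\[
-\dv\Big(\frac{\sigma^2}{f}\nabla U\Big)=1\ \text{ in }\Omega,\qquad U=0\ \text{ on }\partial\Omega .
\]
This is Saint-Venant's torsion problem with a variable coefficient, and $1/V^*$ is the torsional rigidity of the design. For example, let three budget shares be uniform on the simplex, viewed as an equilateral triangle, with constant noise variance. The product of the shares has constant Laplacian, so $W^*$ is proportional to it.

\emph{Enclosed deserts.} Let $G$ be a bounded domain with a smooth connected boundary. Suppose all doses lie on $\partial G$, with a surface density $f$ bounded away from zero. The only balancing weight is $\mathbf n/(|G|f)$, where $\mathbf n$ is the outer normal. Its estimand is the uniform average of $\nabla\mu$ over $G$, although no dose inside $G$ is ever observed.

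\emph{Deserts that are not enclosed.} If the support is Lebesgue-null and its complement is connected, then every $W_\alpha$ is zero, so $K=0$. This happens if a small disc is removed from the surface above, and it happens for every design with finitely many doses. With one treatment, by contrast, any two distinct doses give $K>0$.

\subsection{A Bound for All Estimators}

Theorem \ref{thm:opt} compares fixed outcome weights. One could instead use a nonlinear estimator, or let the data choose the target. The next result shows that this cannot lower the variance. Let $\mathcal H$ be the span of $d_1,\dots,d_k$ and the scalar functions $\cos(b'd)h(x)$ and $\sin(b'd)h(x)$ in \eqref{eq:fields}.

\begin{theorem}[Lower Bound]\label{thm:lower}
Let $Y=\mu(Z)+\sigma(Z)\varepsilon$, with $\varepsilon$ standard normal and independent of $Z$. Let $\hat\tau_n$ be any estimator, which may use $P$ and $\sigma$. Suppose that for each $g\in\mathcal H$, when $\mu=g/\sqrt n$, the law of $\sqrt n\,\hat\tau_n$ converges to a law $L_g$ whose mean lies in the closed convex hull of the values of $\nabla g$. Then
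\[
\int|t|^2\,L_0(\dd t)\ge k^2/K ,
\]
where the right side is infinite if $K=0$.
\end{theorem}

The hypothesis asks only that the estimator be locally centered at some average of causal gradients. The average may depend on $g$ in any way.

\subsection{The Cost of Removing Contamination}

Let $\sigma\equiv1$ and suppose that $\Sigma=\E[\Var(D\mid X)]$ is nonsingular. Partially linear regression uses the weight $\alpha_{\rm LS}=\Sigma^{-1}(D-\E[D\mid X])$, whose variance is $\tr\Sigma^{-1}$.

\begin{proposition}\label{prp:price}
Let $k\ge2$ and $\sigma\equiv1$.
\begin{itemize}
\item[(a)] $V^*\ge\tr\Sigma^{-1}$. Equality holds if and only if $\alpha_{\rm LS}$ is balanced, and this holds if and only if $\Sigma^{-1/2}(D-\E[D\mid X])$ is spherically symmetric given $X$.
\item[(b)] If there are no covariates and $D$ is log-concave with $\Sigma=I$, then $V^*\le16e^2(k+1)^2$, whereas $\tr\Sigma^{-1}=k$.
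\item[(c)] If there are no covariates and $D$ is uniform on a cube, then $V^*\ge(k/6)\tr\Sigma^{-1}$.
\end{itemize}
\end{proposition}

Even conditionally Gaussian doses therefore lead to contamination if the shape of their covariance matrix varies with $X$.

\section{Semiparametric Estimation}\label{sec:est}

\subsection{Attaining the Bound for Every Design}

Let $q=k+p$ and suppose that $Z\in[0,1]^q$. Let $\mathcal C$ be the space of continuous functions on the cube with a continuous gradient in $d$, under the norm $\sup|m|+\sup|\nabla m|$. We restrict only the response surface, through a class $\cM$.

\begin{assumption}\label{ass:class}
$\cM\subset\mathcal C$ is compact, convex and symmetric, its linear span is dense in $\mathcal C$, and
\[
\int_0^\infty\sup_Q\sqrt{\log N(t,\cM,L_2(Q))}\,\dd t<\infty .
\]
Here $N$ is the covering number and $Q$ ranges over finitely supported probability measures.
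\end{assumption}

A H\"older ball of order $s>\max\{1,q/2\}$ qualifies (van der Vaart and Wellner, 1996, Theorem 2.7.1).

Let $\hat\sigma^2$ be a working variance function with values in $[c_1,c_2]$, either fixed or computed from an independent pilot sample. Write $P_n$ for the sample average. For $a_1,\dots,a_n\in\R^k$ and a probability measure $\Lambda$ on the cube, the worst-case bias is
\[
B(a,\Lambda)=\sup_{m\in\cM}\Big|P_n(am)-\int\nabla m\,\dd\Lambda\Big| .
\]
Let $(\hat a,\hat\Lambda)$ be a measurable solution of the convex program
\begin{equation}\label{eq:prog}
\min_{a,\Lambda}\ P_n\big(\hat\sigma^2|a|^2\big)+nB(a,\Lambda)^2 .
\end{equation}
A solution exists by compactness. The estimator and its target are
\[
\hat\tau=P_n(\hat aY),\qquad \tau_n=\int\nabla\mu\,\dd\hat\Lambda .
\]
The target is a convex average of causal gradients in every sample, and its weights are known to the analyst.

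\begin{theorem}[Attainment]\label{thm:attain}
Suppose Assumption \ref{ass:class} holds, and let $P$ be any law on the cube with $K>0$.
\begin{itemize}
\item[(a)] There is a constant $C$, depending only on $\cM$, $c_1$ and $c_2$, such that for every $n$ and every $\mu\in\cM$,
\[
\E|\hat\tau-\tau_n|^2\le CV^*/n .
\]
\item[(b)] Suppose that $\hat\sigma^2\to\sigma^2$ in $L_2(P)$ in probability, and that $\mu$ is in the span of $\cM$. Then $\tau_n\to\tau^*$ in probability, and
\[
\sqrt n(\hat\tau-\tau_n)=\frac1{\sqrt n}\sum_{i=1}^n\alpha^*(Z_i)\{Y_i-\mu(Z_i)\}+o_P(1)\xrightarrow{d}\mathcal N(0,\Sigma^*).
\]
Here $\Sigma^*=\E[\sigma^2\alpha^*\alpha^{*\prime}]$ has trace $V^*$, and it is consistently estimated by $P_n(\hat\sigma^2\hat a\hat a')$.
\end{itemize}
\end{theorem}

\begin{remark}
The condition on $\hat\sigma^2$ can always be met. Nearest-neighbor regression is consistent for every distribution (Stone, 1977). It suffices to apply it to $Y$ and $Y^2$ on a pilot sample of size $o(n)$ tending to infinity, and to clip the resulting variance. Part (b) therefore assumes no regularity of $P$, $\sigma^2$ or $e_\omega$ beyond Assumption \ref{ass:main}. By Le Cam's third lemma, $\hat\tau$ satisfies the hypothesis of Theorem \ref{thm:lower} and attains its bound.
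\end{remark}

\subsection{The Smoothness Threshold}

With one treatment and no covariates, the regression slope is root-$n$ consistent with no smoothness of $\mu$. With two treatments this is no longer so, however the target is weighted.

Let $\mathcal P_s$ be the following model. The density $f$ of $Z$ on $[0,1]^q$ takes values in $[1/2,3/2]$, the response $\mu$ is smooth with H\"older norm $\|\mu\|_{C^s}\le1$, and the errors are independent standard normal. An \emph{outcome-free target} is $\int\nabla\mu\,\dd\Lambda$, where $\Lambda$ is a finite signed measure of total mass one that may depend on $f$ and $Z_1,\dots,Z_n$.

\begin{theorem}[Necessity of Smoothness]\label{thm:thresh}
Let $k\ge2$ and $q/6\le s<q/2$. There is a constant $c>0$ such that, for every $n$, every estimator $\tilde\tau$ and every outcome-free target,
\[
\sup_{\mathcal P_s}\ \Pr\Big(\Big|\tilde\tau-\int\nabla\mu\,\dd\Lambda\Big|\ge c\,n^{-2s/(2s+q)}\Big)\ge\frac15 .
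\]
\end{theorem}

The exponent is less than $1/2$. Since the models grow as $s$ falls, root-$n$ estimation fails for every $s<q/2$. The failure is not due to weak identification: $V^*$ is bounded on $\mathcal P_s$, as one sees by taking $W$ to be a fixed smooth bump in $d$. For $s>q/2$, Theorem \ref{thm:attain}(a) with $\hat\sigma\equiv1$ gives the root-$n$ rate uniformly, for an outcome-free target. The threshold is thus exactly $(k+p)/2$.

\subsection{Debiased Machine Learning for the Population Estimand}

To estimate the fixed vector $\tau^*$, let $\rho_j$ be the projection of $\mu\iota_j$ on $\cS$. Both $e_\omega$ and $\rho_j$ solve weighted least squares problems over divergence-free fields, with responses $D$ and $Y\iota_j$. Such fields are easy to parameterize. For example, any network $\sum_lc_lg_l(b_l'd,x)$ with $b_l'c_l=0$ and Lipschitz $g_l$ has zero divergence.

Let $\eta=(\omega,\mu,e_\omega,\rho_1,\dots,\rho_k)$. We borrow the debiased precision weight $\omega_{\rm db}=2\omega-\omega^2(Y-\mu)^2$ from Yu (2026), and set
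\[
A_j(\eta)=\omega_{\rm db}R'(\mu\iota_j-\rho_j)+\omega R_j(Y-\mu),\qquad H(\eta)=\omega_{\rm db}|R|^2/k .
\]
Let $\hat\tau_{\rm DML}=P_nA(\hat\eta)/P_nH(\hat\eta)$, where $\hat\eta$ is cross-fitted over a fixed number of folds of comparable size (Chernozhukov et al., 2018).

\begin{theorem}[Efficient Influence Function]\label{thm:dml}
Suppose that $K>0$ and that $Y$, $D$, $e_\omega$ and the $\rho_j$ are bounded. The efficient influence function of $\tau^*$ in the nonparametric model is
\[
\phi^*=(k/K)\{A(\eta)-\tau^*H(\eta)\}.
\]
Suppose also that $\hat\eta$ is uniformly bounded, that $\hat e_\omega,\hat\rho_j\in\cS$, and that each component of $\hat\eta$ has $L_2(P)$ error $o_P(n^{-1/4})$. Then $\sqrt n(\hat\tau_{\rm DML}-\tau^*)=\sqrt n\,P_n\phi^*+o_P(1)$.
\end{theorem}

\section{Conclusion}\label{sec:con}

For multiple continuous treatments, the propensity score that balances the design is a divergence-free field. The distance from the dose to such fields determines whether a contamination-free outcome weight exists and how precise it can be. The residual gives the optimal estimand, whose causal weights are always non-negative. The scalar results are the case in which divergence-free fields are constant in the dose.

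Two limits should be noted. Like the earlier literature, we minimize the variance due to outcome noise, which omits the part due to effect heterogeneity in $\phi^*$. Also, Theorem \ref{thm:thresh} locates the root-$n$ threshold but does not determine the minimax rate at or below it.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Armstrong, T. B., and M. Koles\'ar (2021). Finite-sample optimal estimation and inference on average treatment effects under unconfoundedness. \emph{Econometrica} 89, 1141--1177.

Brillinger, D. R. (1983). A generalized linear model with ``Gaussian'' regressor variables. In \emph{A Festschrift for Erich L. Lehmann}. Wadsworth.

Chernozhukov, V., D. Chetverikov, M. Demirer, E. Duflo, C. Hansen, W. Newey, and J. Robins (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econometrics Journal} 21, C1--C68.

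Crump, R. K., V. J. Hotz, G. W. Imbens, and O. A. Mitnik (2006). Moving the goalposts: Addressing limited overlap in the estimation of average treatment effects by changing the estimand. NBER Technical Working Paper 330.

Diaz, J. B., and A. Weinstein (1948). The torsional rigidity and variational methods. \emph{American Journal of Mathematics} 70, 107--116.

Eaton, M. L. (1986). A characterization of spherical distributions. \emph{Journal of Multivariate Analysis} 20, 272--276.

Goldsmith-Pinkham, P., P. Hull, and M. Koles\'ar (2024). Contamination bias in linear regressions. \emph{American Economic Review} 114, 4015--4051.

Hines, O., K. Diaz-Ordaz, and S. Vansteelandt (2023). Optimally weighted average derivative effects. arXiv:2308.05456.

Hirshberg, D. A., and S. Wager (2021). Augmented minimax linear estimation. \emph{Annals of Statistics} 49, 3206--3227.

Huang, Z., K. Dong, T. Lin, and J. Antonelli (2026). Multivariate incremental effects for continuous treatments: Studying the health effects of environmental mixtures. arXiv:2604.23534.

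Juodis, A., and M. Weidner (2026). Factor-augmented panel regressions and variance-weighted treatment effects. arXiv:2604.18078.

Kallus, N., and M. Santacatterina (2022). Optimal weighting for estimating generalized average treatment effects. \emph{Journal of Causal Inference} 10, 123--140.

Koles\'ar, M., and M. Plagborg-M\o ller (2025). Dynamic causal effects in a nonlinear world: The good, the bad, and the ugly. arXiv:2411.10415.

Li, F., and F. Li (2019). Propensity score weighting for causal inference with multiple treatments. \emph{Annals of Applied Statistics} 13, 2389--2415.

Li, K.-C., and N. Duan (1989). Regression analysis under link violation. \emph{Annals of Statistics} 17, 1009--1052.

Lov\'asz, L., and S. Vempala (2007). The geometry of logconcave functions and sampling algorithms. \emph{Random Structures and Algorithms} 30, 307--358.

Newey, W. K., and T. M. Stoker (1993). Efficiency of weighted average derivative estimators and index models. \emph{Econometrica} 61, 1199--1223.

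P\'olya, G., and G. Szeg\H{o} (1951). \emph{Isoperimetric Inequalities in Mathematical Physics}. Princeton University Press.

Powell, J. L., J. H. Stock, and T. M. Stoker (1989). Semiparametric estimation of index coefficients. \emph{Econometrica} 57, 1403--1430.

Robins, J., E. Tchetgen Tchetgen, L. Li, and A. van der Vaart (2009). Semiparametric minimax rates. \emph{Electronic Journal of Statistics} 3, 1305--1321.

Ruud, P. A. (1986). Consistent estimation of limited dependent variable models despite misspecification of distribution. \emph{Journal of Econometrics} 32, 157--187.

Stoker, T. M. (1986). Consistent estimation of scaled coefficients. \emph{Econometrica} 54, 1461--1481.

Stone, C. J. (1977). Consistent nonparametric regression. \emph{Annals of Statistics} 5, 595--620.

van der Vaart, A. W., and J. A. Wellner (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

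Yitzhaki, S. (1996). On using linear regressions in welfare economics. \emph{Journal of Business and Economic Statistics} 14, 478--486.

Yu, F. (2026). Identification and estimation of optimal continuous treatment effects. arXiv:2609.19031.
}

\appendix
\numberwithin{equation}{section}
\section{Appendix: Proofs}

Throughout, $\zeta_\epsilon$ is a standard mollifier on $\R^k$, and $\nu_x$ is the vector measure $\alpha(\cdot,x)P_x$. Since $\E[|\alpha|(1+|D|)]<\infty$, the variation $|\nu_x|$ is finite and has a finite first moment for almost every $x$.

\begin{proof}[Proof of Theorem \ref{thm:class}]
\emph{(i) and (ii) are equivalent.} Fix a unit vector $c$. The functions $e^{ib'd}h(x)$ with $b\perp c$ depend only on $((I-cc')d,x)$, and they determine finite signed measures on $c^\perp\times\R^p$. So the conditional expectation in Definition \ref{def:bw} vanishes if and only if $c'\alpha$ is orthogonal to all of them.

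\emph{(ii) implies (iii).} Let $\hat\nu_x(b)=\int e^{ib'd}\dd\nu_x$, which is continuously differentiable with bounded derivative. Apply (ii) to rational $b$ and $c$, and extend by continuity in $b$. For almost every $x$ this gives $\hat\nu_x(0)=0$ and
\[
\hat\nu_x(b)=i\,b\,\lambda(b),\qquad \lambda(b)=\frac{b'\hat\nu_x(b)}{i|b|^2}\qquad(b\ne0).
\]
The function $\lambda$ is bounded, and continuously differentiable off the origin. Taking the divergence in $b$ gives
\[
k\lambda(b)+b'\nabla_b\lambda(b)=\E[\alpha'D\,e^{ib'D}\mid X=x].
\]
It follows that
\[
\frac{\dd}{\dd t}\{t^k\lambda(tb)\}=t^{k-1}\E[\alpha'D\,e^{itb'D}\mid X=x].
\]
Integrate over $t\in(0,1]$. We obtain $\lambda(b)=\int e^{ib'd}\dd\Lambda_x$, where $\Lambda_x(B)$ denotes the right side of \eqref{eq:ray}. This is a signed measure with total variation at most $\E[|\alpha'D|\mid X=x]/k$. By uniqueness of Fourier transforms, $\nu_x=-\nabla\Lambda_x$.

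The functions $\Lambda_x*\zeta_\epsilon$ are therefore bounded in $W^{1,1}(\R^k)$. By Rellich's theorem a subsequence converges in $L_{1,\rm loc}$, so $\Lambda_x$ has a Lebesgue density. A jointly measurable version is $W_\alpha(d,x)=\lim_l(\Lambda_x*\zeta_{1/l})(d)$, set to zero where the limit does not exist. This proves (iii) and \eqref{eq:ray}. Two integrable functions with the same gradient are equal, which gives uniqueness.

\emph{(iii) implies \eqref{eq:ibp} and (ii).} Fix $x$ and write $W=W_\alpha(\cdot,x)$. The identity $\int m\,\dd\nu_x=\int W\nabla m$ holds for smooth compactly supported $m$. By mollification it holds for Lipschitz compactly supported $m$.

For general $m$, truncate $m$ at $\pm M$ and multiply by a smooth cutoff $\chi(d/r)$. The term containing the gradient of the cutoff is at most $CMr^{-1}\int|W|$. Let $r\to\infty$ and then $M\to\infty$, using dominated convergence, and integrate over $x$. This proves \eqref{eq:ibp}. Its consequence \eqref{eq:div} gives $\E[\alpha'v]=0$ on $\cS_0$, and hence on $\cS$.
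\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
If $\alpha$ is a balancing weight, Theorem \ref{thm:class}(ii) and the Cauchy--Schwarz inequality give
\[
k=\E[\alpha'D]=\E[\alpha'R]\le V(\alpha)^{1/2}K^{1/2}.
\]
So $K>0$ and $V(\alpha)\ge k^2/K$, with equality only if $\alpha$ is proportional to $\omega R$. Conversely, let $K>0$. The normal equations for \eqref{eq:prop} say that $\E[\omega R'v]=0$ for all $v\in\cS$, so $\alpha^*$ is balanced. Moreover $\E[\alpha^{*\prime}D]=k$ and $V(\alpha^*)=k^2/K$.

It remains to prove that $W^*\ge0$. Take $v\in\cS_0$ and put $u=d-v$. This field is Lipschitz in $d$ and has divergence $k$. Fix $x$, let $\nu_x$ correspond to $\alpha^*$, and let $W_\epsilon=W^*(\cdot,x)*\zeta_\epsilon$. Then $|W_\epsilon|\in W^{1,1}(\R^k)$, and
\[
\big|\nabla|W_\epsilon|\big|\le|\nabla W_\epsilon|\le|\nu_x|*\zeta_\epsilon .
\]
Integration by parts gives
\[
k\int|W_\epsilon|=-\int u'\nabla|W_\epsilon|\le\int|u|\,(|\nu_x|*\zeta_\epsilon).
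\]
There is no term at infinity, because $W_\epsilon$ is integrable and $u$ grows linearly. Let $\epsilon\to0$ and integrate over $x$ to get
\[
k\,\E\int|W^*|\le\E\big[|\alpha^*|\,|D-v|\big]\le\sqrt{V^*}\,\|D-v\| .
\]
The infimum of the right side over $v\in\cS_0$ is $\sqrt{V^*K}=k$. Thus $\E\int|W^*|\le1=\E\int W^*$, so $W^*\ge0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Assume that $L_0$ has a finite second moment, since otherwise there is nothing to prove. Fix $v\in\cS_0$, write $v=\sum_lc_lg_l$ as a finite sum of fields of the form \eqref{eq:fields}, and let $u=d-v$. Let $\mathcal H_0\subset\mathcal H$ be the finite-dimensional span of the $d_j$ and the $g_l$.

The log likelihood ratio of $\mu=g/\sqrt n$ against $\mu=0$ is
\[
S_n(g)-\tfrac12P_n(\omega g^2),\qquad S_n(g)=\sqrt n\,P_n(\omega gY).
\]
Under $\mu=0$, the pair $(\sqrt n\,\hat\tau_n,S_n)$ converges in law along a subsequence to a pair $(T,S)$. Here $T\sim L_0$, and $S$ is a centered Gaussian linear process on $\mathcal H_0$ with $\E S(g)^2=\E[\omega g^2]$. By Le Cam's third lemma, the mean of $L_{tg}$ is
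\[
\E\big[T\exp\{tS(g)-t^2\E[\omega g^2]/2\}\big].
\]
By hypothesis this equals zero at $t=0$, and for $t>0$ it lies in $t$ times the closed convex hull of the values of $\nabla g$. Divide by $t$ and let $t\downarrow0$. Since $T$ is square integrable, we find that $\E[TS(g)]$ lies in that hull.

Taking $g=d_j$ gives $\E[T_jS(d_j)]=1$. Since $c_l'\nabla g_l=0$, taking $g=g_l$ gives $\E[c_l'T\,S(g_l)]=0$. By linearity and the Cauchy--Schwarz inequality,
\[
k=\sum_j\E[T_jS(u_j)]\le(\E|T|^2)^{1/2}\,\|D-v\| .
\]
The law of $T$ does not depend on $v$. Taking the infimum over $v$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:price}]
(a) Every balancing weight satisfies $\E[\alpha\mid X]=0$, and $\E[\alpha D']=I$ by \eqref{eq:ibp}. Hence $\E[\alpha\alpha_{\rm LS}']=\Sigma^{-1}$, and
\[
V(\alpha)=\tr\Sigma^{-1}+\E|\alpha-\alpha_{\rm LS}|^2 .
\]
As $\E[\alpha_{\rm LS}'D]=k$, this proves the inequality and the first equivalence.

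Let $\varphi_x$ be the characteristic function of $D-\E[D\mid X]$ given $X=x$. By the proof of Theorem \ref{thm:class}, $\alpha_{\rm LS}$ is balanced exactly when $\nabla_b\varphi_x(b)$ is parallel to $\Sigma b$ for all $b\neq0$ and almost every $x$. The ellipsoids $\{b:b'\Sigma b=t\}$ are connected, so this says that $\varphi_x$ is constant on each of them. That is the stated symmetry.

(b) We use two facts from Lov\'asz and Vempala (2007, Section 5). A log-concave density on $\R$ with variance one is at most one. Under any log-concave law, a half-space whose boundary contains the mean has probability at least $1/e$.

Let $f$ be the density of $D$, and let $\Omega_t=\{f>t\}$, which is convex. Choose $t_0$ with $\int_0^{t_0}|\Omega_t|\,\dd t=1/2$. Then
\[
\Pr(D\in\Omega_{t_0})\ge\int_{t_0}^\infty|\Omega_t|\,\dd t=\tfrac12 .
\]
So the law of $D$ given $D\in\Omega_{t_0}$ is log-concave, and its one-dimensional marginal densities are at most two. Let $a$ be its mean. By the half-space bound, $\Omega_{t_0}$ extends at least $1/(2e)$ beyond $a$ in every direction. By convexity it contains the open ball of that radius about $a$.

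For $0<t\le t_0$, the gauge $\gamma_t$ of $\Omega_t-a$ is therefore $2e$-Lipschitz. Also $\int(1-\gamma_t)_+=|\Omega_t|/(k+1)$. Define
\[
W(d)=2(k+1)\int_0^{t_0}\{1-\gamma_t(d-a)\}_+\,\dd t .
\]
Then $\int W=1$, and almost everywhere
\[
|\nabla W(d)|\le4e(k+1)\int_0^{t_0}\mathbb I(d\in\Omega_t)\,\dd t\le4e(k+1)f(d).
\]
By Theorem \ref{thm:class}, $-\nabla W/f$ is a balancing weight, and it is bounded by $4e(k+1)$.

(c) The ratio is scale invariant, so take the cube $[0,1]^k$, for which $\tr\Sigma^{-1}=12k$. Put $\delta_j=\min(d_j,1-d_j)$ and
\[
u_j(d)=\operatorname{sign}(d_j-\tfrac12)\Big(\min_{l\ne j}\delta_l-\delta_j\Big)_+ .
\]
This field is Lipschitz on the cube. Almost everywhere, $\partial_ju_j=\mathbb I(\delta_j<\min_{l\ne j}\delta_l)$, so $\dv u=1$. Since $W_\alpha$ vanishes outside the cube, \eqref{eq:div} gives $1=\E[\alpha'u]\le V(\alpha)^{1/2}\|u\|$ for every balancing weight.

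Now $|u(D)|$ is the gap between the two smallest of $k$ independent uniform variables on $[0,1/2]$. Hence $\|u\|^2=1/\{2(k+1)(k+2)\}$, and $V^*\ge2(k+1)(k+2)\ge(k/6)\cdot12k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:attain}]
Let $\Lambda^*=W^*(d,x)\,\dd d\,P_X(\dd x)$. By Theorem \ref{thm:opt} and the support property of $W^*$, it is a probability measure on the cube. By \eqref{eq:ibp}, $\int\nabla m\,\dd\Lambda^*=\E[\alpha^*m]$ for $m\in\mathcal C$. Let $Q_n$ be the value of \eqref{eq:prog}, and let $G_j(m)=\sqrt n(P_n-P)(\alpha_j^*m)$.

The class $\alpha_j^*\cM$ has envelope $|\alpha_j^*|\sup_{\cM}\|m\|_\infty$, and it inherits the uniform entropy bound of $\cM$. A measurable class with a finite uniform entropy integral and a square-integrable envelope is Donsker. The second moment of the supremum of its empirical process is at most a constant times that of the envelope, and the constant depends only on the integral (van der Vaart and Wellner, 1996, Theorems 2.5.2 and 2.14.1). Thus
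\begin{equation}\label{eq:max}
\E\sup_{\cM}G_j^2\le C\,\E[\alpha_j^{*2}] .
\end{equation}

\emph{Part (a).} Condition on the pilot sample and on $Z_1,\dots,Z_n$. The bias of $\hat\tau$ for $\tau_n$ is at most $B(\hat a,\hat\Lambda)$ in norm, and its total variance is $P_n(\sigma^2|\hat a|^2)/n$. So the conditional mean squared error is at most $(c_2/c_1)Q_n/n$. Evaluating \eqref{eq:prog} at $(\alpha^*,\Lambda^*)$ gives
\[
Q_n\le c_2P_n|\alpha^*|^2+\sum_j\sup_{\cM}G_j^2 .
\]
Now apply \eqref{eq:max} and $\E|\alpha^*|^2\le V^*/c_1$.

\emph{Part (b), step 1: $Q_n\le V^*+o_P(1)$.} Fix $\epsilon>0$ and write $\|m\|_n^2=P_nm^2$. By the minimax theorem, for each $j$ there is $b_j\in\R^n$ with $\|b_j\|_n\le\epsilon$ and
\[
\max_{m\in\cM}\big\{G_j(m)-\sqrt n\,P_n(b_jm)\big\}=\max_{m\in\cM}\big\{G_j(m)-\epsilon\sqrt n\,\|m\|_n\big\}.
\]
We claim that the right side is $o_P(1)$. It is non-negative because $0\in\cM$. For fixed $\delta>0$, the terms with $\|m\|_n>\delta$ are all negative with probability tending to one, by \eqref{eq:max}. For the other terms, note that $\|m\|_n^2\to\E m^2$ uniformly on the compact class $\cM$. Also, by uniform boundedness of $\cM$, $\E[\alpha_j^{*2}m^2]\to0$ uniformly as $\E m^2\to0$. Asymptotic equicontinuity of $G_j$ then proves the claim on letting $\delta\to0$.

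Let $a$ have components $\alpha_j^*(Z_i)-b_{ji}$. Since $\cM$ is symmetric, the claim gives $nB(a,\Lambda^*)^2=o_P(1)$. The boundedness and consistency of $\hat\sigma^2$ give $P_n(\hat\sigma^2|\alpha^*|^2)\to V^*$ in probability. Hence
\[
Q_n\le\big(\sqrt{V^*}+\epsilon\sqrt{c_2k}\big)^2+o_P(1).
\]
As $\epsilon$ is arbitrary, step 1 follows. In particular $P_n|\hat a|^2=O_P(1)$ and $B(\hat a,\hat\Lambda)=O_P(n^{-1/2})$.

\emph{Step 2: $P_n(\hat\sigma^2\hat a'\alpha^*)\to V^*$.} Fix $\delta>0$. Approximate $R$ by $d-v$ with $v\in\cS_0$, and then use the density of the span of $\cM$ in $\mathcal C$. This gives a field $u$, with components in that span, such that $\|u-R\|\le\delta$ and $\sup|\dv u-k|\le\delta$. By the definition of $B$,
\[
P_n(\hat a'u)=\int\dv u\,\dd\hat\Lambda+O_P(n^{-1/2}).
\]
The integral is within $\delta$ of $k$. By the Cauchy--Schwarz inequality and the law of large numbers, letting $\delta\to0$ gives $P_n(\hat a'R)\to k$ in probability. Next, $\hat\sigma^2\alpha^*=(\hat\sigma^2/\sigma^2)\,kR/K$, so $P_n|\hat\sigma^2\alpha^*-kR/K|^2\to0$ in probability. Thus $P_n(\hat\sigma^2\hat a'\alpha^*)\to k^2/K=V^*$.

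\emph{Step 3: conclusion.} Expanding the square and using steps 1 and 2,
\begin{align*}
P_n\big(\hat\sigma^2|\hat a-\alpha^*|^2\big)+nB(\hat a,\hat\Lambda)^2
&=Q_n-2P_n(\hat\sigma^2\hat a'\alpha^*)+P_n(\hat\sigma^2|\alpha^*|^2)\\
&\le o_P(1).
\end{align*}
Both terms on the left therefore tend to zero. Since $\mu$ is a multiple of an element of $\cM$, the bias $P_n(\hat a\mu)-\tau_n$ is $o_P(n^{-1/2})$. Given the pilot sample and the $Z_i$, the vector $\sqrt n\,P_n\{(\hat a-\alpha^*)(Y-\mu)\}$ has mean zero and total variance at most $c_2P_n|\hat a-\alpha^*|^2=o_P(1)$. This proves the expansion, and the central limit theorem gives the limit law. The convergence $P_n|\hat a-\alpha^*|^2\to0$ also gives $\tau_n\to\E[\alpha^*\mu]=\tau^*$ and $P_n(\hat\sigma^2\hat a\hat a')\to\Sigma^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thresh}]
We perturb the design and the response with the same random signs, a device used by Robins et al.\ (2009). Here the response perturbations are the two components of a field with constant divergence. Constants $C$ depend only on $s$ and $q$.

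\emph{Construction.} Let $N$ be the smallest even integer with $N\ge n^{2/(2s+q)}$. Put $r=1/N$ and $\epsilon=\kappa r^s$, where $\kappa$ is a small constant. Divide the cube into cells of side $r$. Pair each cell with its mirror image under $d_1\mapsto1-d_1$, and call the pairs blocks $B_l$. Let $\phi(z)=d_1-1/2$, which integrates to zero over every block. For signs $\xi_l\in\{-1,1\}$, define
\[
f_\xi=1+\xi_l\phi\quad\text{on }B_l .
\]
This is a density with values in $[1/2,3/2]$.

Choose smooth functions $\chi_l$ that equal one near $B_l$, vanish at distance greater than $r$ from $B_l$, and have derivatives of order $j$ of size $O(r^{-j})$. Let $t_l$ be the common $d_2$-coordinate of the centers of the two cells in $B_l$. Define
\[
\psi_l=(d_2-t_l)\chi_l,\qquad v_l=(\partial_2\psi_l,\,-\partial_1\psi_l),\qquad u_\xi=\epsilon\Big\{(\phi,0)-\sum_l\xi_lv_l\Big\}.
\]
Then $v_l=(1,0)$ on $B_l$, and the two components of $u_\xi$ satisfy
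\begin{equation}\label{eq:trace}
\partial_1u_{\xi1}+\partial_2u_{\xi2}=\epsilon .
\end{equation}
Each point lies in the support of at most $C$ of the $\chi_l$. So $|u_\xi|\le C\epsilon$ and $\|u_{\xi j}\|_{C^s}\le C\epsilon r^{-s}\le1$ for small $\kappa$.

Draw the $\xi_l$ independently and uniformly, and then draw $Z_1,\dots,Z_n$ from $f_\xi$. Let $\mathbb P_0$ be the joint law of the signs and the data when $\mu=0$. For $j=1,2$, let $\mathbb P_j$ be this law when $\mu=u_{\xi j}$. The law of $(\xi,Z_1,\dots,Z_n)$ is the same in all three cases.

\emph{The laws of the data are close.} Condition on $Z_1,\dots,Z_n$. The signs remain independent, and the probability that $\xi_l=\pm1$ is proportional to $\prod_{i:Z_i\in B_l}\{1\pm\phi(Z_i)\}$. So $\xi_l$ has conditional mean zero if $B_l$ is empty, and conditional mean $\phi(Z_i)$ if $B_l$ contains only $Z_i$.

Let $\mathcal N_i=\{l:Z_i\in\operatorname{supp}\chi_l\}$. Call $i$ isolated if $\mathcal N_i$ is disjoint from every other $\mathcal N_{i'}$. For an isolated $i$, the block containing $Z_i$ holds no other sample point, and the other blocks indexed by $\mathcal N_i$ are empty. Therefore
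\[
\E[u_\xi(Z_i)\mid Z_1,\dots,Z_n]=\epsilon\big\{(\phi(Z_i),0)-\phi(Z_i)(1,0)\big\}=0 .
\]
Under $\mathbb P_j$, an isolated outcome $Y_i$ is conditionally independent of all other outcomes. Its law is that of $U+\varepsilon$, where $U$ is centered and $|U|\le C\epsilon$. With $U'$ an independent copy of $U$, its Kullback--Leibler divergence from $\mathcal N(0,1)$ is at most the chi-squared divergence $\E e^{UU'}-1\le C\epsilon^4$.

By convexity, the remaining outcomes together contribute at most $C\epsilon^2$ times their number. The expected number of indices that are not isolated is at most $Cn^2r^q$. So the divergence between the laws of the data under $\mathbb P_j$ and $\mathbb P_0$ is at most
\[
C(n\epsilon^4+n^2r^q\epsilon^2)\le C\kappa^2 .
\]
Here we used $n^2r^{2s+q}\le1$, and $nr^{4s}\le1$, which follows from $s\ge q/6$. For small $\kappa$, Pinsker's inequality bounds both total variation distances by $1/10$.

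\emph{The targets are far apart.} Since $\Lambda$ has total mass one, \eqref{eq:trace} implies that at least one of the events
\[
F_j=\Big\{\Big|\int\partial_ju_{\xi j}\,\dd\Lambda\Big|\ge\epsilon/2\Big\},\qquad j=1,2,
\]
occurs. These events depend only on $(\xi,Z_1,\dots,Z_n)$, so $\mathbb P_j(F_j)\ge1/2$ for some $j$.

Let $\pi$ be the supremum over $\mathcal P_s$ of the probability of an error of at least $\epsilon/4$. Under $\mathbb P_0$ the target is zero, so $\mathbb P_0(|\tilde\tau_j|<\epsilon/4)\ge1-\pi$. Hence $\mathbb P_j(|\tilde\tau_j|<\epsilon/4)\ge9/10-\pi$. When this event and $F_j$ both occur, the error under $\mathbb P_j$ exceeds $\epsilon/4$. It follows that $\pi\ge2/5-\pi$, that is, $\pi\ge1/5$. Finally, $\epsilon/4\ge c\,n^{-2s/(2s+q)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dml}]
Treat $\hat\eta$ as fixed, and put $\hat R=D-\hat e_\omega$. A direct calculation gives
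\[
\E[\hat\omega_{\rm db}\mid Z]=\omega-\Delta,\qquad \Delta=(\hat\omega-\omega)^2/\omega+\hat\omega^2(\hat\mu-\mu)^2 .
\]
The fields $R$ and $\mu\iota_j-\rho_j$ are orthogonal to $\cS$, while $\hat e_\omega-e_\omega$ and $\hat\rho_j-\rho_j$ belong to $\cS$. Therefore
\begin{align*}
k\,\E H(\hat\eta)-K&=\|\hat e_\omega-e_\omega\|^2-\E[\Delta|\hat R|^2],\\
\E A_j(\hat\eta)-K\tau_j^*/k&=\langle\hat e_\omega-e_\omega,\hat\rho_j-\rho_j\rangle-\E[(\hat\omega-\omega)(\hat\mu-\mu)\hat R_j]\\
&\qquad-\E[\Delta\hat R'(\hat\mu\iota_j-\hat\rho_j)].
\end{align*}
By boundedness, both right sides are at most a constant times the sum of the squared $L_2(P)$ errors, which is $o_P(n^{-1/2})$. The scores are Lipschitz in $\eta$ on bounded sets. Chebyshev's inequality, applied conditionally within each fold, then shows that the empirical process terms are $o_P(n^{-1/2})$. The delta method gives the expansion of $\hat\tau_{\rm DML}$.

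For efficiency, multiply the law of the data by $1+tg$, where $g$ is bounded with mean zero. The space $\cS$ does not change. The functions $\mu$ and $\omega$, and the weight defining the inner product, change by $O(t)$ uniformly. So the projections change by $O(t)$ in $L_2$. Apply the two identities above under the perturbed law, with the unperturbed $\eta$ in the role of $\hat\eta$. Their right sides are $O(t^2)$, so the derivative of $\tau^*$ at $t=0$ is $\E[\phi^*g]$. Such scores $g$ are dense in the tangent space of the nonparametric model, and hence $\phi^*$ is the efficient influence function.
\end{proof}

\end{document}
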